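\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\full}{full}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Statistics for Artin-Schreier covers with prescribed poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bucur, David, Feigon and Lal\'in that the number of zeta zeroes of a random Artin-Schreier cover in an arc is asymptotically Gaussian, for a fixed finite field and growing genus. Once the polar divisor is fixed, a single character sum, evaluated by partial fractions, shows that the remaining places split almost independently. The estimates are uniform in the divisor, so the theorem holds in every $p$-rank stratum. The same sum gives the average number of points.
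\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a curve varies in a family of large genus over a fixed finite field, its point counts and the zeroes of its zeta function become random variables. For hyperelliptic curves, Kurlberg and Rudnick \cite{kr} found the law of the number of points, and Faifman and Rudnick \cite{fr} proved that the number of zeroes in an arc has Gaussian fluctuations. Xiong \cite{xiong} extended the second result to abelian covers of exponent dividing $q-1$. Artin-Schreier covers given by polynomials were studied by Entin \cite{entin} and by Bucur, David, Feigon, Lal\'in and Sinha \cite{BDFLS}. Bucur, David, Feigon and Lal\'in \cite{BDFL} then treated three families given by rational functions. The purpose of this paper is to obtain their results by one short argument.

Let $q$ be a power of an odd prime $p$. For $f\in\F_q(x)$ not of the form $z^p-z+c$ with $z \in \F_q(x)$ and $c\in\F_q$, the cover $C_f$ is the smooth projective model of
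\[y^p-y=f(x),\]
equipped with the map $x$ and the automorphism $y\mapsto y+1$. Two functions define isomorphic covers over $\F_q$ exactly when they differ by some $z^p-z$. Every cover has a \emph{reduced} equation, one whose pole orders are prime to $p$. Its polar divisor $D$ depends only on the cover (Lemma \ref{lem:equations}), and we write $\AS_D$ for the set of covers with divisor $D$. If $D$ has degree $d$ and is supported on $r+1$ geometric points, these covers have $p$-rank $r(p-1)$ and genus
\begin{equation}\label{eq:genus}
\g=\frac{p-1}{2}(d+r-1);
\end{equation}
see \cite[Lemma 2.6]{pz}. Hence the set $\AS_\g$ of covers of genus $\g$ over $\F_q$ is a disjoint union of sets $\AS_D$, and so is its stratum $\AS_{\g,s}$ of $p$-rank $s$. The ordinary stratum $\AS_{\g,\g}$ corresponds to square-free $D$. Finite sets carry the uniform measure unless we say otherwise.

We begin with the points. The letters $P,Q$ denote places of $\F_q(x)$, including $\infty$, and $|P|=q^{\deg P}$. Let $N_k(f)$ count the solutions of $y^p-y=f(x)$ in $\PP^1(\F_{q^k})\times\F_{q^k}$, together with one point for each pole of $f$ in $\PP^1(\F_{q^k})$. For reduced $f$ this is $\#C_f(\F_{q^k})$, and for a cover we always use a reduced equation. Let $\FF_d^{\full}$ be the set of all rational functions of degree $d$.

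\begin{thm}\label{thm:points}
Let $\varepsilon>0$.
\begin{enumerate}
\item If $d=1+\g/(p-1)$ is an integer, then $N_k$ has average
\[q^k+1+(p-1)\sum_{P:\ p\deg P\mid k}\frac{\deg P}{1+|P|^{-1}-|P|^{-2}}+O\left(q^{(\varepsilon-1/2)d+2k}\right)\]
over $\AS_{\g,\g}$.
\item Over $\FF_d^{\full}$, it has average
\[q^k+1+(p-1)\sum_{P:\ p\deg P\mid k}\frac{\deg P}{1+|P|^{-1}}+O\left(q^{(\varepsilon-1)d+2k}\right).\]
\item Choose a cover in $\AS_{\g,p-1}$ by drawing its divisor $D$ from any law, and then drawing uniformly from $\AS_D$. Let $\rho$ be the probability that the two poles are conjugate. For $k<2\g/(p-1)$, the expectation of $N_k$ is
\[\begin{cases}
q^k+1 & p\nmid k,\\
q^k+1+(p-1)(q^{k/p}-1) & p\mid k,\ k\text{ even},\\
q^k+1+(p-1)(q^{k/p}-1+2\rho) & p\mid k,\ k\text{ odd}.
\end{cases}\]
\end{enumerate}
\end{thm}

This gives \cite[Theorem 1.1]{BDFL}, read with the conventions of its proof; see Remark \ref{rem:conventions}.

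The main theorem concerns the zeroes. By Weil's theorem, the numerator of the zeta function of $C_f$ is $\prod_{j=1}^{2\g}(1-\sqrt q\,e(\theta_j)u)$, where $e(\theta)=e^{2\pi i\theta}$ and $\theta_j\in[-1/2,1/2)$. Given an interval $\I\subset[-1/2,1/2)$, let $N_\I(C_f)$ be the number of $j$ with $\theta_j\in\I$.

\begin{thm}\label{thm:zeroes}
Let $\AS$ be $\AS_\g$ or any non-empty stratum $\AS_{\g,s}$, where $s$ may depend on $\g$. Let $\I$ be symmetric about $0$. Suppose that $0<|\I|<1$ is fixed, or that $|\I|\to0$ and $\g|\I|\to\infty$. Then, for all $a<b$,
\[\lim_{\g\to\infty}\Prob_{\AS}\left(a<\frac{N_\I(C_f)-2\g|\I|}{\sqrt{\frac{2(p-1)}{\pi^2}\log(\g|\I|)}}<b\right)=\frac1{\sqrt{2\pi}}\int_a^be^{-x^2/2}\,dx.\]
\end{thm}

The cases $\AS_\g$, $\AS_{\g,\g}$ and $\AS_{\g,p-1}$ form \cite[Theorem 1.2]{BDFL}. In that paper the symmetry of $\I$ is imposed at the start of the proof, in \S6. It belongs in the statement, because other intervals can have a different variance (Remark \ref{rem:symmetric}). We deduce Theorem \ref{thm:zeroes} from a result about one divisor at a time, which needs no symmetry. If $\I$ has endpoints $\alpha<\beta$, put
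\[w_k=\sin(2\pi k\beta)-\sin(2\pi k\alpha),\qquad V(x)=\frac1{\pi^2}\sum_{1\le k\le x}\frac{w_k^2}{k},\qquad \sigma^2=(p-1)V(\g).\]

\begin{thm}\label{thm:fixed}
Let $(D,\I)$ run through any sequence along which $\AS_D$ is non-empty, $\g|\I|\to\infty$ and $\sigma^2\gg\log(\g|\I|)$. For $C_f$ uniform in $\AS_D$, the distribution and the moments of $(N_\I(C_f)-2\g|\I|)/\sigma$ converge to those of the standard Gaussian.
\end{thm}

The proof in \cite{BDFL} counts covers with prescribed values in each of the three families, by sieving and, in two cases, a Tauberian theorem. It then factors the zeta function into $L$-functions, computes mixed moments by sorting tuples of points into conjugacy classes, and ends with a comparison in mean square. Here Proposition \ref{prop:character} takes the place of the three counts. We leave the zeta function unfactored, which makes the explicit formula \emph{linear} in the variables that record which places split, even when prime powers are included. The Gaussian moments then follow from the additivity of cumulants. Finally, a variable trapped between two variables with the same limit law has that limit law, so no comparison in mean square is needed.

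Several ingredients are borrowed. The use of the explicit formula with Beurling--Selberg polynomials follows \cite{fr}, where this route to Selberg's central limit theorem is credited to Hughes, Ng and Soundararajan. Interpolation is used for polynomial $f$ in \cite{entin,BDFLS}. Denominators with boundedly many prime factors are fixed in \cite[\S5]{BDFL}. Closest to our point of view is the work of Entin and Pirani \cite{ep}, who obtain the one-level density of the ordinary family uniformly in a fixed square-free denominator and then average. Proposition \ref{prop:character} is an analogue of the classical evaluation of Ramanujan sums. Comparing moments with those of an independent model is Billingsley's approach to the Erd\H{o}s--Kac theorem \cite[\S30]{bill}, and cumulants were used for eigenvalue counts by Costin and Lebowitz \cite{cl}.

Implied constants may depend on $q$, on $\varepsilon$ and on the order of a moment, but never on $D$. The proofs of Theorems \ref{thm:zeroes} and \ref{thm:fixed} do not use Section \ref{sec:points}.

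\section{Basic Artin-Schreier theory}

Let $D=\sum d_QQ$ be an effective divisor of degree $d$, and write $Q\in D$ if $d_Q>0$. Let $\FF_D$ be the set of functions whose polar divisor $(f)_\infty$ equals $D$, and let $\langle\,\cdot\,\rangle_D$ denote the average over $\FF_D$. For any divisor $E$ of degree at least $-1$, the Riemann--Roch space $\LL(E)$ has dimension $\deg E+1$.

Let $W_Q(m)$ be the space of polar parts of order at most $m$ at $Q$. Thus $W_Q(m)=\{g/Q^m:\deg g<m\deg Q\}$ for finite $Q$, and $W_\infty(m)$ is spanned by $x,\dots,x^m$. This space has $|Q|^m$ elements, and partial fractions give
\begin{equation}\label{eq:partial}
\LL(D)=\F_q\oplus\bigoplus_{Q\in D}W_Q(d_Q),\qquad
\FF_D=\F_q\times\prod_{Q\in D}\bigl(W_Q(d_Q)\setminus W_Q(d_Q-1)\bigr).
\end{equation}

\begin{lem}\label{lem:equations}
Every cover has a reduced equation, and all its reduced equations have the same polar divisor $D_0$. The number of its equations in $\FF_D$ depends only on $D_0$ and $D$. In particular, if $f$ is uniform in $\FF_{D_0}$, then $C_f$ is uniform in $\AS_{D_0}$.
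\end{lem}

\begin{proof}
Residue fields are perfect, so a pole of order $pm$ at $Q$ can be lowered by subtracting $z^p-z$ for a suitable $z\in W_Q(m)$. Repeating this leads to a reduced equation $f_0$. All pole orders of any $z^p-z$ are divisible by $p$, so no leading terms cancel when it is added to $f_0$. Therefore
\begin{equation}\label{eq:max}
(f_0+z^p-z)_\infty=\max\bigl(D_0,\ p\,(z)_\infty\bigr)\qquad\text{for all }z\in\F_q(x).
\end{equation}
The right side involves $f_0$ only through $D_0$, and it has a positive multiplicity divisible by $p$ unless it equals $D_0$. The assertions follow.
\end{proof}

Fix a non-trivial additive character $\psi$ of $\F_p$. For $f\in\LL(D)$ and $P\notin D$, let $t_P(f)$ be the trace of $f(P)$ from the residue field down to $\F_p$, and set
\[\xi_P=\sum_{b\in\F_p^*}\psi\bigl(b\,t_P(f)\bigr)=\begin{cases}p-1&t_P(f)=0,\\-1&t_P(f)\ne0.\end{cases}\]

\begin{lem}\label{lem:count}
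Let $A_k(D)$ be the sum of $\deg P$ over the places $P\notin D$ with $p\deg P\mid k$, so that $0\le A_k(D)\le q^{k/p}+1$. For $f\in\FF_D$,
\[N_k(f)-q^k-1=(p-1)A_k(D)+\sum_{\substack{P\notin D,\ p\nmid m\\ m\deg P=k}}(\deg P)\,\xi_P.\]
\end{lem}

\begin{proof}
A place $P\notin D$ with $m\deg P=k$ gives $\deg P$ points of $\PP^1(\F_{q^k})$. At each of them, the value of $f$ has trace $m\,t_P(f)$ from $\F_{q^k}$ to $\F_p$. By Hilbert's Theorem 90, the fiber has $p$ points if this trace vanishes and none otherwise. So it has $1+(p-1)$ points if $p\mid m$, and $1+\xi_P$ points if $p\nmid m$. Each pole contributes one point.
\end{proof}

\section{Prescribed polar divisor}

In this section $D$ is any effective divisor of degree $d\geq1$, supported on $r+1$ geometric points.

\begin{prop}\label{prop:character}
Let $P_1,\dots,P_n\notin D$ be distinct places of total degree $M$, and let $b_1,\dots,b_n\in\F_p$ be not all zero. Then $\chi(f)=\psi\left(\sum_ib_it_{P_i}(f)\right)$ satisfies
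\[\langle\chi\rangle_D\ll q^{M-(1-\varepsilon)d}\qquad(0<\varepsilon<1).\]
Moreover, $\langle\chi\rangle_D=0$ if $M\le d-r$.
\end{prop}

\begin{proof}
Since $\chi$ is a character of the additive group $\LL(D)$, its average is the product of its averages over the factors of $\FF_D$ in \eqref{eq:partial}. The factor $\F_q$ gives $1$ or $0$. By orthogonality, the factor at $Q$ gives
\[\begin{cases}
1&\text{if $\chi$ is trivial on $W_Q(d_Q)$,}\\
-(|Q|-1)^{-1}&\text{if $\chi$ is trivial on $W_Q(d_Q-1)$ but not on $W_Q(d_Q)$,}\\
0&\text{otherwise.}
\end{cases}\]
Suppose that $\langle\chi\rangle_D\ne0$, and let $R$ be the sum of the places of the second kind. Then $\chi$ is trivial on $\LL(D-R)$.

If we had $\deg(D-R)\ge M-1$, evaluation would map $\LL(D-R)$ onto the product of the residue fields of the $P_i$, because its kernel $\LL(D-R-\sum P_i)$ would have codimension $M$. As the traces are surjective, $\chi$ would then be non-trivial on $\LL(D-R)$. Hence
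\[d-M+2\le\deg R\le r+1,\]
which forces $M>d-r$. Also $|Q|-1\ge|Q|^{1-\varepsilon}$ for all but finitely many $Q$, so
\[|\langle\chi\rangle_D|=\prod_{Q\in R}(|Q|-1)^{-1}\ll q^{-(1-\varepsilon)\deg R}\le q^{M-(1-\varepsilon)d}.\qedhere\]
\end{proof}

Let the $\tau_P$ be independent and uniform in $\F_p$, and put $\eta_P=\sum_{b\ne0}\psi(b\tau_P)$. The $\eta_P$ are independent and identically distributed, with mean $0$ and variance $p-1$.

\begin{cor}\label{cor:model}
If $P_1,\dots,P_n\notin D$ have degree at most $K$, repetitions being allowed, then
\[\langle\xi_{P_1}\cdots\xi_{P_n}\rangle_D=\E[\eta_{P_1}\cdots\eta_{P_n}]+O\left(q^{nK-d/2}\right).\]
\end{cor}

\begin{proof}
Expand both products into $(p-1)^n$ characters, and collect the coefficients of equal places. A term whose coefficients all vanish contributes $1$ to both sides. Any other term contributes $0$ to the expectation and, by Proposition \ref{prop:character}, $O(q^{nK-d/2})$ to the average.
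\end{proof}

\section{The number of points}\label{sec:points}

We now prove Theorem \ref{thm:points}; we may assume $\varepsilon<1/2$. Lemma \ref{lem:count} and Proposition \ref{prop:character} give
\begin{equation}\label{eq:average}
\langle N_k\rangle_D=q^k+1+(p-1)A_k(D)+O\left(q^{(\varepsilon-1)d+2k}\right),
\end{equation}
and the error term is absent if $k\le d-r$. It remains to average $A_k(D)$ over $D$. By \eqref{eq:partial}, we have $|\FF_D|=q^{d+1}\phi(D)$, where $\phi(D)=\prod_{Q\in D}(1-|Q|^{-1})$. As in \cite[\S\S3--4]{BDFL}, we sum such weights by means of Euler products. Put
\[Z(t)=\prod_Q(1-t^{\deg Q})^{-1}=\frac1{(1-t)(1-qt)}.\]

\subsection{The ordinary case}
By \eqref{eq:max}, an ordinary cover has exactly $q/p$ reduced equations, since $z$ must be constant. Thus each square-free $D$ of degree $d$ occurs with probability proportional to $\phi(D)$. Let
\[G(t)=\sum_{D\text{ square-free}}\phi(D)t^{\deg D}=\prod_QG_Q(t),\qquad G_Q(t)=1+(1-|Q|^{-1})t^{\deg Q}.\]
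Then $\Prob(P\notin D)$ is the ratio of the coefficients of $t^d$ in $G/G_P$ and in $G$.

The Euler factors of $G/Z$ are $1+O(|t/q|^{\deg Q}+|t|^{2\deg Q})$, and they are positive at $t=1/q$. So the only singularity of $G$ in $|t|<q^{-1/2}$ is a simple pole at $1/q$. In this disc $|G_P|\ge1-q^{-1/2}$. The residue theorem on the circle $|t|=q^{-1/2-\varepsilon}$ therefore gives, uniformly in $P$,
\[\Prob(P\notin D)=G_P(1/q)^{-1}+O\left(q^{(\varepsilon-1/2)d}\right).\]
Since $G_P(1/q)=1+|P|^{-1}-|P|^{-2}$, part (1) follows from \eqref{eq:average}.

\subsection{The full family}
Now all effective $D$ of degree $d$ occur, again with weight $\phi(D)$. The corresponding series are
\[G_Q(t)=\frac{1-(t/q)^{\deg Q}}{1-t^{\deg Q}},\qquad G(t)=\frac{Z(t)}{Z(t/q)}=\frac{1-t/q}{1-qt}.\]
Here $|1/G_P|\le3$ for $|t|\le1$. Using the circle $|t|=1$, we get $\Prob(P\notin D)=(1+|P|^{-1})^{-1}+O(q^{-d})$, which proves part (2). The coefficients of $G$ also show that $|\FF_d^{\full}|=q^{2d+1}(1-q^{-2})$.

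\subsection{The case of $p$-rank $p-1$}
Here $r=1$ and $d=2\g/(p-1)$, so \eqref{eq:average} is exact for $k<d$. If $p\nmid k$, then $A_k(D)=0$. If $p\mid k$, then $A_k(D)$ counts the points of $\PP^1(\F_{q^{k/p}})$ that are not poles. This number is $q^{k/p}+1$ when the poles are conjugate and $k$ is odd, and $q^{k/p}-1$ otherwise. This proves part (3).\qed

\begin{rem}\label{rem:conventions}
There are $u^{-1}\sum_{e\mid u}\mu(e)q^{u/e}$ finite places of degree $u$. Grouping by degree turns (1) and (2) into the expressions printed in \cite[Theorem 1.1]{BDFL}. The family in (2), and the rule of one point above each pole, are those used in \cite[\S4]{BDFL}.

The exact formula (3) requires $k$ to be small relative to the genus, as does \cite[Proposition 5.2]{BDFL}. The printed version is the case $\rho=1/2$, because \cite[\S5]{BDFL} gives rational and conjugate pairs of poles equal weight. This weighting differs from the uniform measure on $\AS_{\g,p-1}$, for which $\rho=0$ whenever $d$ is odd. The distinction does not affect Theorem \ref{thm:zeroes}, whose proof allows any weights on the divisors.
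\end{rem}

\section{Beurling--Selberg functions}

From here on $(D,\I)$ is as in Theorem \ref{thm:fixed}, and is taken far enough along the sequence. By Lemma \ref{lem:equations}, we may take $f$ uniform in $\FF_D$. Set
\[\ell=\log(\g|\I|),\qquad K=\lfloor d/\ell^{1/4}\rfloor.\]
Since $0\le r<d$, formula \eqref{eq:genus} gives $\g\asymp d$. Also $\ell\to\infty$ and $\ell\le\log\g$. Hence
\begin{equation}\label{eq:K}
\log_qd\le K=o(d),\qquad \g/K\asymp\ell^{1/4}=o(\sigma).
\end{equation}

Selberg's construction \cite[Chapter 1, \S2]{M} provides real trigonometric polynomials $I_K^\pm$ of degree at most $K$ such that
\[I_K^-\le\mathbf 1_\I\le I_K^+,\qquad\int_{-1/2}^{1/2}I_K^\pm(\theta)\,d\theta=|\I|\pm\frac1{K+1}.\]
Their Fourier coefficients are therefore within $1/(K+1)$ of those of $\mathbf 1_\I$. So the real numbers $a_k^\pm=\widehat I_K^\pm(k)+\widehat I_K^\pm(-k)$ vanish for $k>K$, and
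\begin{equation}\label{eq:a}
a_k^\pm=\frac{w_k}{\pi k}+O\left(\frac1K\right)\ll\frac1k\qquad(1\le k\le K).
\end{equation}
For every place $P$ define
\[c_P^\pm=-\deg P\sum_{m\ge1,\ p\nmid m}a^\pm_{m\deg P}\,|P|^{-m/2},\qquad\text{and put}\qquad X^\pm=\sum_{P\notin D}c_P^\pm\,\xi_P.\]
Then $c_P^\pm=0$ if $\deg P>K$, and \eqref{eq:a} gives
\begin{equation}\label{eq:c}
c_P^\pm=-(\deg P)\,a^\pm_{\deg P}\,|P|^{-1/2}+O(|P|^{-1})\ll|P|^{-1/2}.
\end{equation}

\begin{lem}\label{lem:sandwich}
There is a number $B=o(\sigma)$, independent of $f$, such that
\[X^--B\le N_\I(C_f)-2\g|\I|\le X^++B.\]
\end{lem}

\begin{proof}
For $k\ge1$, the logarithmic derivative of the zeta function gives
\[\sum_je(k\theta_j)=-q^{-k/2}\left(N_k(f)-q^k-1\right).\]
This is real, so it also equals $\sum_je(-k\theta_j)$. Expanding $I_K^\pm$ and inserting Lemma \ref{lem:count}, we obtain
\[\sum_jI_K^\pm(\theta_j)=2\g|\I|\pm\frac{2\g}{K+1}+X^\pm-(p-1)\sum_{k=1}^Ka_k^\pm q^{-k/2}A_k(D).\]
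The last sum is $O(\sum_kq^{k/p-k/2})=O(1)$ because $p\ge3$. Now use $I_K^-\le\mathbf 1_\I\le I_K^+$ and \eqref{eq:K}.
\end{proof}

\section{Moments}

We fix one of the two signs and drop it from the notation. We compare $X$ with the sum of independent variables
\[Y=\sum_{P\notin D}c_P\,\eta_P.\]
Recall that there are $q^u/u+O(q^{u/2})$ places of degree $u$ \cite[Theorem 2.2]{rosen}. In particular $\sum_P|P|^{-3/2}$ converges.

\subsection{Second moment}

\begin{lem}\label{lem:variance}
We have $\E[Y^2]=\sigma^2+O(\log\ell)$.
\end{lem}

\begin{proof}
By independence, $\E[Y^2]=(p-1)\sum_{P\notin D}c_P^2$. For $P$ of degree $u$, \eqref{eq:c} gives $c_P^2=u^2a_u^2q^{-u}+O(|P|^{-3/2})$. For $u\le K$, \eqref{eq:a} gives $ua_u^2=w_u^2/(\pi^2u)+O(1/K)$. Hence
\begin{equation}\label{eq:squares}
\sum_{\deg P\le x}c_P^2=\sum_{u\le x}ua_u^2+O(1)=V(x)+O(1)\qquad(x\le K).
\end{equation}
By \eqref{eq:K}, the sum over all places is thus $V(K)+O(1)=V(\g)+O(\log\ell)$.

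It remains to remove the places of $D$. There are at most $d$ of them, so those with $|P|>d$ contribute $O(1)$ by \eqref{eq:c}. The others contribute at most $V(\log_qd)+O(1)$ by \eqref{eq:squares}. From $w_k\ll\min(1,k|\I|)$ we get $V(x)\ll\log(2+x|\I|)$. Since
\[|\I|\log d=|\I|\log(d|\I|)+|\I|\log(1/|\I|)\ll\ell,\]
it follows that $V(\log_qd)\ll\log\ell$.
\end{proof}

\subsection{General moments}

\begin{prop}\label{prop:gaussian}
The moments and the distribution of $X/\sigma$ converge to those of the standard Gaussian.
\end{prop}

\begin{proof}
Fix $n$. As $\sum_P|c_P|\ll q^K$ and $K=o(d)$, expanding the $n$th power and applying Corollary \ref{cor:model} gives
\[\langle X^n\rangle_D=\E[Y^n]+O\left(q^{2nK-d/2}\right)=\E[Y^n]+o(1).\]
Let $\kappa_j$ denote the $j$th cumulant. We have $\kappa_1(Y)=0$, and $\kappa_2(Y)\sim\sigma^2$ by Lemma \ref{lem:variance} and the hypothesis $\sigma^2\gg\ell$. Cumulants add over independent variables, so for $j\ge3$ the bound \eqref{eq:c} gives
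\[\kappa_j(Y)=\sum_{P\notin D}c_P^j\,\kappa_j(\eta_P)\ll\sum_P|P|^{-3/2}\ll1.\]
Since $\sigma\to\infty$, the cumulants of $Y/\sigma$ tend to $0,1,0,0,\dots$, which are those of the standard Gaussian. Moments are polynomials in cumulants, so the moments of $Y/\sigma$, and hence of $X/\sigma$, tend to the Gaussian moments. The Gaussian law is determined by its moments, so convergence in distribution follows \cite[Theorem 30.2]{bill}.
\end{proof}

\section{The distribution of zeroes}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Lemma \ref{lem:sandwich}, for every real $t$,
\[\Prob(X^++B\le t\sigma)\le\Prob\bigl(N_\I(C_f)-2\g|\I|\le t\sigma\bigr)\le\Prob(X^--B\le t\sigma).\]
Since $B=o(\sigma)$, Proposition \ref{prop:gaussian} shows that both outer terms tend to $(2\pi)^{-1/2}\int_{-\infty}^te^{-x^2/2}dx$. This proves convergence in distribution. Moreover $|N_\I(C_f)-2\g|\I||\le|X^+|+|X^-|+B$. So each absolute moment of the normalized count stays bounded, and the moments converge too.
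\end{proof}

To evaluate $\sigma$ we use an elementary estimate, as in \cite[Proposition 4.1]{fr}. If $\|\lambda\|$ is the distance from $\lambda$ to the nearest integer, then
\begin{equation}\label{eq:sine}
\sum_{k\le x}\frac{\sin^2(\pi k\lambda)}k=\frac12\log(x\|\lambda\|)+O(1)\qquad(x\|\lambda\|\ge1).
\end{equation}
Indeed, the terms with $k\le1/\|\lambda\|$ contribute $O(1)$. In the others, write $2\sin^2(\pi k\lambda)=1-\cos(2\pi k\lambda)$. The cosines have partial sums $O(1/\|\lambda\|)$, so they contribute $O(1)$ by partial summation.

\begin{proof}[Proof of Theorem \ref{thm:zeroes}]
For symmetric $\I$ we have $w_k=2\sin(\pi k|\I|)$. In both regimes, \eqref{eq:sine} gives
\[\sigma^2\sim\frac{2(p-1)}{\pi^2}\log(\g|\I|).\]
By Theorem \ref{thm:fixed}, the asserted limit holds with $\AS_D$ in place of $\AS$, along every sequence of divisors whose genus tends to infinity. Taking the worst of the finitely many divisors of each genus shows that the convergence is uniform in $D$. The probability over $\AS$ is a weighted average of the probabilities over the sets $\AS_D$ it contains, so it has the same limit.
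\end{proof}

\begin{rem}\label{rem:symmetric}
Fix $0<\alpha<\beta<1/2$ and take $\I=[\alpha,\beta]$. Then
\[w_k^2=\sin^2(2\pi k\alpha)+\sin^2(2\pi k\beta)+2\sin^2(\pi k(\beta-\alpha))-2\sin^2(\pi k(\alpha+\beta)),\]
so \eqref{eq:sine} gives $\sigma^2\sim\frac{p-1}{\pi^2}\log\g$. By Theorem \ref{thm:fixed} the fluctuations are still Gaussian, with half the variance found in Theorem \ref{thm:zeroes}.
\end{rem}

\begin{rem}
The computations of \cite{BDFL} model the whole family by $\FF_d^{\full}$, on which the genus is not constant. Theorem \ref{thm:zeroes} also holds for this model as $d\to\infty$, with $\g=\g(C_f)$ and $d|\I|\to\infty$. To see this, write $f=f_0+z^p-z$ with $f_0$ reduced or constant. By \eqref{eq:max}, $\deg z\le d/p$. Hence $\deg f_0\le d/2$ for only $O(q^{d+2d/p})=o(|\FF_d^{\full}|)$ functions $f$. For the others $\g(C_f)\asymp d$, and by Lemma \ref{lem:equations} the cover is uniform in $\AS_{D_0}$ once $D_0=(f_0)_\infty$ is given. Averaging over $D_0$ as above gives the claim.
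\end{rem}

\begin{thebibliography}{BDFLS12}

\bibitem[Bil95]{bill}
Patrick Billingsley.
\newblock {\em Probability and measure}, third edition.
\newblock Wiley, New York, 1995.

\bibitem[BDFL16]{BDFL}
Alina Bucur, Chantal David, Brooke Feigon, and Matilde Lal\'in.
\newblock Statistics for ordinary Artin-Schreier covers and other $p$-rank strata.
\newblock {\em Trans. Amer. Math. Soc.}, 368(4):2371--2413, 2016.
\newblock Numbering as in arXiv:1304.7876.

\bibitem[BDFLS12]{BDFLS}
Alina Bucur, Chantal David, Brooke Feigon, Matilde Lal\'in, and Kaneenika Sinha.
\newblock Distribution of zeta zeroes of Artin-Schreier covers.
\newblock {\em Math. Res. Lett.}, 19(6):1329--1356, 2012.

\bibitem[CL95]{cl}
Ovidiu Costin and Joel L. Lebowitz.
\newblock Gaussian fluctuation in random matrices.
\newblock {\em Phys. Rev. Lett.}, 75(1):69--72, 1995.

\bibitem[Ent12]{entin}
Alexei Entin.
\newblock On the distribution of zeroes of Artin-Schreier $L$-functions.
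\newblock {\em Geom. Funct. Anal.}, 22(5):1322--1360, 2012.

\bibitem[EP]{ep}
Alexei Entin and Noam Pirani.
\newblock Local statistics for zeros of Artin-Schreier $L$-functions.
\newblock arXiv:2107.02131.

\bibitem[FR10]{fr}
Dmitry Faifman and Ze\'ev Rudnick.
\newblock Statistics of the zeros of zeta functions in families of hyperelliptic curves over a finite field.
\newblock {\em Compos. Math.}, 146(1):81--101, 2010.

\bibitem[KR09]{kr}
P\"ar Kurlberg and Ze\'ev Rudnick.
\newblock The fluctuations in the number of points on a hyperelliptic curve over a finite field.
\newblock {\em J. Number Theory}, 129(3):580--587, 2009.

\bibitem[Mon94]{M}
Hugh L. Montgomery.
\newblock {\em Ten lectures on the interface between analytic number theory and harmonic analysis}.
\newblock CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., Providence, RI, 1994.

\bibitem[PZ12]{pz}
Rachel Pries and Hui June Zhu.
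\newblock The $p$-rank stratification of Artin-Schreier curves.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 62(2):707--726, 2012.

\bibitem[Ros02]{rosen}
Michael Rosen.
\newblock {\em Number theory in function fields}.
\newblock Graduate Texts in Mathematics 210, Springer-Verlag, New York, 2002.

\bibitem[Xio]{xiong}
Maosheng Xiong.
\newblock Distribution of zeta zeroes for abelian covers of algebraic curves over a finite field.
\newblock arXiv:1301.7124.

\end{thebibliography}
\end{document}
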